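# How fast does the Chinese restaurant Gibbs sampler mix?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the relaxation time of the standard Gibbs samplers for Dirichlet, Pitman–Yor and neutral to the right (NTR) mixtures, for arbitrary data and any bounded kernel. The bound depends on how well a mixture with few components fits the data. For Gaussian location mixtures it gives polynomial mixing for every bounded data set on the line, and quasi-polynomial mixing in every fixed dimension. For a Dirichlet process mixture fitted to $n$ observations from a finite Gaussian mixture, we prove that the collapsed sampler has relaxation time of exact order $n^2$. This order does not depend on the dimension, the number of components or the concentration parameter.

## 1. Introduction

James [9] constructed NTR species sampling models, and an ordered Chinese restaurant process, so that NTR priors could be used in mixture models as the Dirichlet process is. The posterior in all these models is a sum over partitions. The standard way to sample from it is to reseat one observation at a time. We ask how long this takes.

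### Model and samplers

Let $H$ be a nonatomic probability measure on a Polish space $\Theta$. Let $G=\sum_a w_a\delta_{\theta_a}$ be a random probability measure whose atoms are i.i.d. $H$, independent of the weights. Each $i\in[n]$ independently picks an atom $\theta$ from $G$, and $x_i$ has density $g(\cdot\mid\theta)$. We assume that $g_i=g(x_i\mid\cdot)$ is bounded and that $H(g_i)>0$, where $H(\psi)=\int\psi\,dH$.

A *configuration* $\omega$ is the resulting partition of $[n]$, with each block marked by its atom. In an NTR model the atoms also have death times, and a configuration may list its blocks in decreasing order of these times. Let $p(n_1,\dots,n_K)$ be the prior probability of one given partition (ordered, if the order is recorded) with these block sizes. Put $p(\varnothing)=1$. Let $\pi$ be the posterior.

One step of the sampler chooses $i$ uniformly and redraws $\omega$ from $\pi(\cdot\mid\omega_{-i})$, where $\omega_{-i}$ is the restriction to $[n]\setminus\{i\}$.

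- With marks, this is Escobar's Pólya urn sampler [5].
- Without marks, it is the *collapsed* sampler, Algorithm 3 of Neal [14].
- With order, its seating rule is James's ordered restaurant process, weighted by the likelihood.

The Dirichlet form and the relaxation time (inverse spectral gap) are
$$
\mathcal E(f)=\frac1n\sum_i\mathbb E_\pi \operatorname{Var}(f\mid\omega_{-i}),
\qquad t_{\rm rel}=\sup_f\frac{\operatorname{Var}_\pi f}{\mathcal E(f)}.
$$
Forgetting marks or order cannot increase $t_{\rm rel}$, because conditioning on less increases the expected conditional variance.

Each kernel is an average of projections, so its spectrum is nonnegative. For collapsed samplers, the worst-start total variation mixing time therefore satisfies [12, Chapter 12]
$$
(t_{\rm rel}-1)\log2\le t_{\rm mix}\le \lceil t_{\rm rel}\log(4/\pi_{\min})\rceil. \tag{1}
$$

### Previous results

Petrone, Roberts and Rosenthal [15] proved uniform ergodicity of Gibbs samplers for Dirichlet process mixtures, with a quantitative bound. They obtained a much sharper bound in a special case and left sharper general bounds as an open problem.

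Later results concern finite mixtures. Tosh and Dasgupta [17] proved lower bounds. Mou et al. [13] proved polynomial mixing of a purpose-built sampler in a two-component Gaussian model. Jonasson [11] obtained sharp mixing times for multinomial mixtures under identifiability conditions. Ascolani, Manildo and Zanella [2] found a diffusion limit on the time scale $n^2$ when the target is the prior.

Ascolani [1] recently described the posterior in the setting of Theorem B below, but not the sampler. I know of no earlier subexponential upper bound for these samplers in a nonparametric Gaussian mixture with general data, or of any quantitative bound for general NTR priors.

### Results

Our condition on the prior is that, for some $b\ge1$ and $\gamma\ge0$,
$$
m\binom{s+m}{m}\frac{p(n_1,\dots,n_K,m)}{p(n_1,\dots,n_K)}
\ge \frac1b\Big(\frac{s+1}{s+m+1}\Big)^{\gamma} \tag{P}
$$
whenever $s=\sum_j n_j\ge0$, $m\ge1$ and $s+m\le n$. Section 3 verifies (P), with $\gamma$ fixed and $b\le n^{O(1)}$, for Dirichlet and Pitman–Yor priors and for all the homogeneous NTR examples in [9].

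For $T\subset[n]$ put $L_T(G)=\prod_{i\in T}G(g_i)$, and write $L=L_{[n]}$. Define
$$
\widehat L=\sup_G L(G),\qquad
Z_k=\max_{w}\int L\Big(\sum_{j=1}^k w_j\delta_{\theta_j}\Big)H^{\otimes k}(d\theta).
$$
The supremum is over all probability measures, and the maximum is over probability vectors.

**Theorem A (arbitrary data).** Under (P), for every data set and every $k\ge1$,
$$
t_{\rm rel}\le 2\,b^k(n+1)^{k+\gamma+2}\,\widehat L/Z_k .
$$

**Corollary.** Let $g(\cdot\mid\theta)=N(\theta,I_d)$ and $H=N(0,\tau^2I_d)$, and fix one of the priors just listed. Let $n\ge2$, $R\ge1$ and $A=R^2+\log n$. For all data with $\max_i|x_i|\le R$, both $t_{\rm rel}$ and the collapsed sampler's $t_{\rm mix}$ are at most
$$
\exp(CR^2A)\quad\text{if }d=1,\qquad \exp(CA^{d+1})\quad\text{for every }d.
$$
Here $C$ depends only on $d$, $\tau$ and the prior.

Thus bounded data on the line always give polynomial mixing. Subgaussian data in fixed dimension give quasi-polynomial mixing with high probability, whether or not the model is correct.

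**Theorem B (exact order).** Let $\Theta\subset\mathbb R^d$ be compact and convex. Let $H$ have a Lipschitz density $h$ bounded away from zero on $\Theta$. Take $g(\cdot\mid\theta)=N(\theta,I_d)$ and the prior $\mathrm{DP}(\alpha H)$, with any $\alpha>0$. Suppose the data are i.i.d. from the mixture with mixing measure
$$G_\star=\sum_{j=1}^k v_j\delta_{z_j},$$
where $v_j>0$ and the $z_j$ are distinct interior points of $\Theta$.

For every $\zeta>0$ there are $c,C>0$ such that, for all large $n$, with probability at least $1-\zeta$ the collapsed sampler satisfies
$$
cn^2\le t_{\rm rel}\le Cn^2,\qquad cn^2\le t_{\rm mix}\le Cn^3\log n.
$$
The constants depend on $\zeta$, the model and $G_\star$.

For arbitrary data and kernels there is no universal exponent.

**Theorem C (sharpness of Theorem A).** For every $k\ge2$ and $d\ge1$ there is a Dirichlet process mixture with a $d$-dimensional parameter, and data sets of arbitrarily large size $n$, such that $\widehat L/Z_k\le Cn^{kd/2}$ and the collapsed sampler satisfies
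$$
t_{\rm rel}\ge c\,n^{(k-1)/2}\,n^{kd/2}.
$$

So the first power of $\widehat L/Z_k$ in Theorem A cannot be lowered, and a further factor $n^{\Omega(k)}$ is necessary.

## 2. Proof of Theorem A

We use canonical paths in the sense of Jerrum and Sinclair [10], with weights chosen so that the likelihood cancels.

Fix $w$ attaining $Z_k$, which we may assume is positive. Introduce an auxiliary model $G'=\sum_{j\le k}w_j\delta_{\theta'_j}$ with i.i.d. $H$ atoms. If order is recorded, list its blocks by their label $j$. Let $Q_S$ and $Q'_S$ be the two models' prior laws of configurations on $S\subset[n]$. Their marginal likelihoods are $Z$ and $Z_k$.

Write $\oplus$ for the union of configurations on disjoint sets, with the blocks of the second listed last. Throughout, $S=[n]\setminus T$.

**A bound involving only the priors.** We claim that
$$
\sum_{T\subset[n]}\binom n{|T|}^{-1}Q_S\oplus Q'_T\ \le\ B\,Q_{[n]},
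\qquad B=b^k(n+1)^{k+\gamma}. \tag{2}
$$
On both sides the marks are i.i.d. $H$, so it suffices to compare the masses of a partition $P$.

A contribution to the left side is specified by assigning to each label $j$ a distinct block of $P$, or nothing. Let $m_j\ge0$ be the assigned sizes, $t=\sum_jm_j$ and $s=n-t$. The contribution is $\binom nt^{-1}p(P_S)\prod_jw_j^{m_j}$. Repeated use of (P) gives
$$
\frac{p(P)}{p(P_S)}\ge b^{-k}(n+1)^{-\gamma}\,
\frac{s!\prod_jm_j!}{n!}\prod_{m_j>0}\frac1{m_j}.
$$
The multinomial probability $t!\prod_j(w_j^{m_j}/m_j!)$ is at most one. Hence the contribution is at most
$$p(P)\,b^k(n+1)^\gamma\prod_{m_j>0}m_j.$$
The block sizes of $P$ sum to $n$, so the last product, summed over all assignments, is at most $(1+n)^k$. This proves (2).

**Paths.** Draw $(G,\omega)$ and $(G',\omega')$ independently from the two joint posteriors. Put $\eta_T=\omega_S\oplus\omega'_T$. Then $\eta_\varnothing=\omega$ and $\eta_{[n]}=\omega'$. The configurations $\eta_T$ and $\eta_{T\cup\{i\}}$ agree after deleting $i$. By (2), the law of each $\eta_T$ is absolutely continuous with respect to $\pi$.

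Let $\Delta_if=f-\mathbb E_\pi(f\mid\omega_{-i})$ and $\Gamma=\sum_i(\Delta_if)^2$, so that $\pi(\Gamma)=n\mathcal E(f)$. We have
$$
|f(\eta_T)-f(\eta_{T\cup\{i\}})|\le|\Delta_if(\eta_T)|+|\Delta_if(\eta_{T\cup\{i\}})|.
$$
Add the indices to $T$ in uniformly random order and average over the order. Each intermediate configuration occurs with at most two distinct indices, so
$$
|f(\omega)-f(\omega')|\le\sqrt2\sum_T\binom n{|T|}^{-1}\Gamma(\eta_T)^{1/2}. \tag{3}
$$

**Weights.** Put $W_T=L_T(G)L_S(G')$, which is almost surely positive. Expanding the product and evaluating beta integrals gives
$$
\sum_T\binom n{|T|}^{-1}W_T=(n+1)\int_0^1L\big(uG+(1-u)G'\big)\,du\le(n+1)\widehat L. \tag{4}
$$

Let $g_S(\omega)$ be the product over $i\in S$ of $g_i$ at the mark of $i$. Relative to their prior laws, $(G,\omega_S)$ has density $L_T(G)g_S(\omega)/Z$, and $(G',\omega'_T)$ has density $L_S(G')g_T(\omega')/Z_k$. Dividing by $W_T$ removes both $L$ factors:
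$$
\mathbb E\,\frac{\Gamma(\eta_T)}{W_T}\le\frac1{ZZ_k}\int\Gamma\,g_{[n]}\,d(Q_S\oplus Q'_T). \tag{5}
$$

Apply Cauchy–Schwarz to (3) with weights $W_T$, and then use (4), (5) and (2). Since $\omega'$ is independent of $\omega$,
$$
\operatorname{Var}_\pi f\le\mathbb E\big(f(\omega)-f(\omega')\big)^2
\le2(n+1)\frac{\widehat L}{Z_k}\,B\,\pi(\Gamma).
$$
This proves Theorem A. ∎

## 3. The priors, and proof of the Corollary

**Dirichlet and Pitman–Yor priors.** For discount $\sigma\in[0,1)$ and concentration $\alpha>-\sigma$, the left side of (P) is, in rising factorials,
$$
(\alpha+K\sigma)\,\frac{(s+1)_m}{(s+\alpha)_m}\,\frac{(1-\sigma)_{m-1}}{(m-1)!}.
$$
When $s=0$, the common factor $\alpha$ is cancelled. Standard bounds on ratios of gamma functions give (P) with $b=Cn^\sigma$ and $\gamma=(\alpha-1)_+$.

**NTR priors.** Let $\rho$ be a homogeneous Lévy measure with $\int u\,\rho(du)=1$. Put $\phi(r)=\int(1-(1-u)^r)\rho(du)$, so that $\phi(r)\le r$ for $r\ge1$. The formula for ordered partitions in [9, (11)], also obtained in [8], says that
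$$
\frac{p(n_1,\dots,n_K,m)}{p(n_1,\dots,n_K)}=\frac1{\phi(s+m)}\int u^m(1-u)^s\rho(du).
$$
Suppose $\rho(du)\ge cu^{\beta-1}(1-u)^\gamma du$ for some $\beta,\gamma\ge0$. Evaluating the beta integral gives (P) with $b=Cn^{\beta+1}$. The beta, generalized gamma and two-parameter examples of [9] all satisfy such a lower bound.

**Proof of the Corollary.** Projecting atoms onto the ball of radius $R$ cannot decrease any $g_i$. So $\widehat L$ is attained by some $\widehat G$ supported in that ball.

Let $G^\circ$ have $k$ atoms in the ball. Moving an atom by at most $1/(nR)$ changes each $\log g_i$ by at most $3/n$, and each such neighbourhood has $H$-mass at least $e^{-CA}$. Hence $Z_k\ge e^{-CkA}L(G^\circ)$, and Theorem A gives
$$
t_{\rm rel}\le e^{CkA}\,\widehat L/L(G^\circ).
$$

For $d=1$, Polyanskiy and Wu [16, Theorem 1] proved that $\widehat G$ has at most $CR^2$ atoms. Take $G^\circ=\widehat G$.

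For general $d$, we match moments as in [7]. Carathéodory's theorem gives $G^\circ$ on the ball, with at most $(m+1)^d+1$ atoms, that agrees with $\widehat G$ on the functions $\theta^\beta e^{-|\theta|^2/2}$ for $|\beta|\le m$. For $m\ge eR^2$, the Taylor polynomial of degree $m$ approximates $e^{x_i\cdot\theta}$ on the ball within $e^{R^2}(eR^2/m)^m$. Also
$$\int e^{x_i\cdot\theta-|\theta|^2/2}\,d\widehat G\ge e^{-3R^2/2}.$$
Taking $m=\lceil CA\rceil$ therefore gives $G^\circ(g_i)\ge(1-\frac1{2n})\widehat G(g_i)$ for all $i$. Hence $L(G^\circ)\ge\widehat L/2$.

Finally, (P) gives $p(P)\ge b^{-n}(n+1)^{-\gamma}/n!$, and every partition has likelihood between $e^{-CnR^2}$ and $1$. Thus $\log(1/\pi_{\min})\le CnA$, and (1) bounds $t_{\rm mix}$. ∎

## 4. Proof of Theorem B

The main step is a Poincaré inequality for the posterior of $G$, with a constant independent of $n$.

### 4.1 Likelihood estimates

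For a signed measure $\xi$ of total mass zero, let
$$\|\xi\|=\sup\{|\xi(\psi)|:\|\psi\|_{C^3(\Theta)}\le1\}.$$
Put $D(G)=\|G-G_\star\|$ and $\ell(G)=\log\big(L(G)/L(G_\star)\big)$. The function $\ell$ is concave.

Let $A_j$ be the Voronoi cell of $z_j$, and let $\varrho(\theta)=\min_j|\theta-z_j|^2$. For a fixed finite family of polynomials $\psi_l$,
$$
D(G)\asymp G(\varrho)+\sum_j\Big(|G(A_j)-v_j|+\Big|\int_{A_j}(\theta-z_j)\,dG\Big|\Big)
\asymp\max_l|(G-G_\star)(\psi_l)|. \tag{6}
$$
This is an elementary version of the local geometry in [6]. Taylor's theorem bounds the first quantity by a multiple of the second. To bound the second by the third, take $\psi_0=\prod_j|\theta-z_j|^2\asymp\varrho$. Also take polynomials that match, to first order at $z_1,\dots,z_k$, the functions $1_{A_j}$ and the coordinates of $(\theta-z_j)1_{A_j}$. Their errors are $O(\varrho)$. The third quantity is at most $CD(G)$ by definition.

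**Lemma.** For large $n$, with probability at least $1-\zeta$, the following hold for all $\theta$, all probability measures $G,G'$ and all zero-mass $\xi,\xi'$:
$$
cn\le\sum_i\frac{g_i(\theta)}{G(g_i)}\le\sum_i(1+|x_i-\theta|^2)\frac{g_i(\theta)}{G(g_i)}\le Cn, \tag{7}
$$
$$
|\ell'(G_\star)\xi|\le C\sqrt n\,\|\xi\|,\qquad|\ell''(G)(\xi,\xi')|\le Cn\|\xi\|\|\xi'\|, \tag{8}
$$
$$
|\ell(G)-\ell(G')|\le C\big(\sqrt n+nD(G)+nD(G')\big)\|G-G'\|, \tag{9}
$$
$$
-C\big(1+nD(G)^2\big)\le\ell(G)\le C-cnD(G)^2. \tag{10}
$$

*Proof.* Fix a ball containing $\Theta$. A function $U(x)=Ce^{C|x|}$ bounds $|\partial_\theta^\beta g(x\mid\theta)|/g(x\mid\theta')$ for $\theta,\theta'$ in the ball and $|\beta|\le d+6$. All moments of $U(x_1)$ are finite. Since
$$\ell''(G)(\xi,\xi')=-\sum_i\frac{\xi(g_i)\xi'(g_i)}{G(g_i)^2},$$
the law of large numbers gives (7) and the second part of (8).

Put $\chi_i=g_i/G_\star(g_i)$. These are i.i.d. functions with mean $1$. Sobolev embedding on the ball gives $\mathbb E\|\sum_i(\chi_i-1)\|_{C^3}^2\le Cn$. Markov's inequality yields the first part of (8). Now (9) and the lower bound in (10) follow by integration.

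For the upper bound, apply the law of large numbers in $C^6(\Theta\times\Theta)$ to $\chi_i\otimes\chi_i/U(x_i)^2$. Uniformly in $G$ and $\xi$,
$$
-\frac1n\ell''(G)(\xi,\xi)\ge\frac1n\sum_i\frac{\xi(\chi_i)^2}{U(x_i)^2}
=\mathbb E\frac{\xi(\chi_1)^2}{U(x_1)^2}+o(1)\|\xi\|^2.
$$
Each $\psi_l$ is the Gaussian convolution of a polynomial $\tilde\psi_l$, so $\xi(\psi_l)=\mathbb E[\tilde\psi_l(x_1)\xi(\chi_1)]$. Suppose $\xi$ is a probability measure minus $G_\star$. Then Cauchy–Schwarz and (6) show that the expectation in the display is at least $c\|\xi\|^2$. Taylor's formula gives $\ell\le C\sqrt nD-cnD^2$, which implies (10). ∎

We work on this event from now on. We also include in it the bound $\sum_iU(x_i)^2\le Cn$ used in the proof.

### 4.2 Reduction to the mixing measure

Let $\Pi=\mathrm{DP}(\alpha H)$, and let $\mu\propto e^\ell\Pi$ be the posterior of $G$. Given $G$ and the data, the observations choose atoms $a_1,\dots,a_n$ independently, with
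$$\Pr(a_i=a)=w_ag_i(\theta_a)/G(g_i).$$
For a function $f$ of the partition, put $F(G)=\mathbb E(f\mid G)$ and $V(G)=\operatorname{Var}(f\mid G)$. The Efron–Stein inequality [4], followed by conditioning on less, gives
$$
\mu(V)\le\sum_i\mathbb E\operatorname{Var}(f\mid G,a_{-i})\le n\mathcal E(f). \tag{11}
$$

The same formula defines $F$ for unnormalized weights. Set
$$
|\nabla F|^2=\sum_a\Big(w_a(\partial_{w_a}F)^2+w_a^{-1}|\nabla_{\theta_a}F|^2\Big).
$$
Consider a path with $\dot w_a=s_aw_a$ and $\dot\theta_a=y_a$, where $(s_a,y_a)$ is bounded in $a$. Define its *speed* by $\mathrm{speed}^2=\sum_aw_a(s_a^2+|y_a|^2)$. This is the usual Wasserstein–Fisher–Rao speed, and $|\dot F|\le|\nabla F|\cdot\mathrm{speed}$.

Differentiating the law of the choices gives
$$
\dot F=\operatorname{Cov}\Big(f,\ \sum_i\big[s_{a_i}+y_{a_i}\cdot(x_i-\theta_{a_i})\big]\ \Big|\ G\Big).
$$
By independence and (7), $\dot F^2\le CnV\cdot\mathrm{speed}^2$. Optimizing over $(s_a,y_a)$ gives $|\nabla F|^2\le CnV$.

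We will prove that
$$
\operatorname{Var}_\mu F\le C\int|\nabla F|^2d\mu. \tag{12}
$$
Together with (11), this gives
$$\operatorname{Var}_\pi f=\mu(V)+\operatorname{Var}_\mu F\le Cn^2\mathcal E(f),$$
which is the upper bound on $t_{\rm rel}$.

### 4.3 Proof of (12)

We follow the strategy of combining a drift estimate with a local Poincaré inequality, as in [3]. Say that a set $\mathcal A$ has *cost* $(e_1,e_2)$ if, for every $F$ as above,
$$
\int_{\mathcal A}F^2d\mu\le e_1\int F^2d\mu+e_2\int|\nabla F|^2d\mu.
$$
Costs add under unions.

We use the standard Palm formula for $\Pi$. After summing over ordered $m$-tuples of distinct atoms, the tuple and the normalized remainder $\bar G$ have joint measure
$$
\Big(1-\sum_{l\le m}w_l\Big)^{\alpha-1}\prod_{l\le m}\Big(\frac{\alpha\,dw_l}{w_l}\,h(\theta_l)\,d\theta_l\Big)\,\Pi(d\bar G). \tag{13}
$$
It follows by iterating the fact that a size-biased atom has weight $\mathrm{Beta}(1,\alpha)$ and leaves an independent normalized remainder with law $\Pi$.

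We choose parameters in this order: $\varepsilon$ small, an integer $M$ large, a large multiple $N_0$ of $M$, and $\delta\le\varepsilon$ small. Finally $n$ is large.

Let $B_j$ be the ball of radius $\varepsilon$ about $z_j$, which lies inside $A_j$. The *$J$-core* of $G$ consists of the $J$ heaviest atoms in each $B_j$. Call $G$ *concentrated* if its core has mass at least $1-\varepsilon$. Cover the space by:

- the inner set $\{nD^2<N_0\}$, for which we put $(N,J)=(N_0,1)$;
- the shells $\{N\le nD^2<2N\}$, where $N=2^iN_0\le n\delta^2$, $i\ge0$ and $J=N/M$;
- the outer set $\{D\ge\delta\}$.

Let $\mathcal G$ be the concentrated part of the inner set. Steps 1–3 bound the cost of its complement, and Step 4 treats $\mathcal G$ itself.

#### Step 1. The concentrated part of a shell has cost $(2e^{-cN},\,C/N)$

We contract the core towards $G_\star$. In this step the constants do not depend on $\varepsilon,M,N_0,\delta$.

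Let the core in $B_j$ have mass $W_j$ and barycentre $z_j+\beta_j$. By (6), $W_j\ge v_j/2$. By (6) and Cauchy–Schwarz applied to the atoms outside the core,
$$|\beta_j|\le C(D+\sqrt{\varepsilon D}),\qquad\text{so}\qquad|\beta_j|^2\le C\varepsilon D.$$

For $0\le t\le1/2$ put
$$
\lambda_j=\frac{(1-t)W_j}{(1-t)W_j+tv_j}.
$$
Then $\lambda_j\ge1/3$ and $1-\lambda_j\le Ct$. Define $\Phi_tG$ as follows. Multiply every weight outside the core by $1-t$. Multiply the core weights in $B_j$ by $(1-t)/\lambda_j$. Move a core atom from $z_j+\eta$ to $z_j+\eta'$, where
$$
\eta'=\sqrt{\lambda_j}\,(\eta-\beta_j)+\lambda_j\beta_j.
$$
This path has bounded speed.

*The likelihood increases.* Compare $\Phi_tG$ with $G^t=(1-t)G+tG_\star$. Their parts outside the core agree. In each $B_j$, the remaining parts have the same mass and first moment. Their second moments differ by
$$(1-t)W_j(1-\lambda_j)\beta_j\beta_j^{\top}=O(t\varepsilon D).$$

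Let $\mathcal R$ be the remainder after the quadratic Taylor expansion at $z_j$ of a function in the unit ball of $C^3$. Since $|\eta'-\eta|\le Ct(|\eta|+|\beta_j|)$,
$$
|\mathcal R(\eta')/\lambda_j-\mathcal R(\eta)|\le Ct(|\eta|+|\beta_j|)^3\le Ct\varepsilon(|\eta|^2+|\beta_j|^2).
$$
Summing over the core and using (6) gives $\|\Phi_tG-G^t\|\le Ct\varepsilon D$. Concavity gives $\ell(G^t)\ge(1-t)\ell(G)$. Hence, by (9) and (10),
$$
\ell(\Phi_tG)-\ell(G)\ge t(cN-C-C\varepsilon N).
$$

*The prior changes little.* Core atoms stay in $B_j$, because $|\eta'|\le(2\sqrt{\lambda_j}-\lambda_j)\varepsilon\le\varepsilon$. Their weights grow relative to the other weights, so they remain the core. From the image we can recover $W_j$ and then $G$. Thus $\Phi_t$ is injective.

Apply (13) to the core. Use as coordinates the $W_j$, the ratios $w_a/W_j$, the locations and $\bar G$. The ratios and $\bar G$ are unchanged. The measure
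$$\Big(1-\sum_jW_j\Big)^{\alpha-1}\prod_j\frac{dW_j}{W_j}$$
changes by a factor $e^{O(t)}$ under $W_j\mapsto(1-t)W_j+tv_j$. The location map has determinant $\prod_j\lambda_j^{d(J+1)/2}$. Each location moves by $O(t)$, and $\log h$ is Lipschitz. The total distortion is therefore $e^{O(tJ)}=e^{O(tN/M)}$.

Choose $\varepsilon$ small and $M,N_0$ large. Then $\Phi_t$ pushes the restriction of $\mu$ to our set forward to a measure at most $e^{-ctN}\mu$. Integrating
$$
F(G)^2\le2F(\Phi_{1/2}G)^2+C\int_0^{1/2}|\nabla F|^2(\Phi_tG)\,dt
$$
gives the stated cost.

#### Step 2. The nonconcentrated part of a shell, or of the inner set, has cost $(C(N/n)^{d/4},\,C/J^2)$

We merge two nearby atoms. Constants may now depend on $\varepsilon,M,N_0$, but not on $\delta$.

By (6) and Markov's inequality, there is a radius $r=C(N/n)^{1/4}$ such that the mass farther than $r$ from all the $z_j$ is at most $\varepsilon'=\varepsilon/(4k)$. For small $\delta$ we have $3r\le\varepsilon$.

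Call an ordered pair of distinct atoms $a,a'$ *admissible* if both lie within $r$ of the same $z_j$ and $w_a+w_{a'}\le2/J$. We claim that
$$
\sum_{\rm admissible}w_aw_{a'}\ge\varepsilon'^2. \tag{14}
$$
For some $j$, the non-core atoms within $r$ of $z_j$ have total mass at least $2\varepsilon'$. Each has weight at most $1/J$. If all have weight at most $\varepsilon'$, their pairs give (14). Otherwise, pair one of weight greater than $\varepsilon'$ with the $J$th heaviest atom in $B_j$. That atom has weight in $(\varepsilon',1/J]$, so it too lies within $r$ of $z_j$. This pair gives (14).

Use the coordinates
$$w=w_a+w_{a'},\quad u=w_a/w,\quad\theta=u\theta_a+(1-u)\theta_{a'},\quad y=\theta_a-\theta_{a'}.$$
Then
$$
G=G_u=(1-w)\bar G+wu\,\delta_{\theta+(1-u)y}+w(1-u)\,\delta_{\theta-uy},
$$
and $G_0$ is the measure with the two atoms merged. Taylor's theorem gives
$$\|G_u-G_0\|\le Cw|y|^2. \tag{15}$$
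By (13), summing over pairs with weight $w_aw_{a'}$ gives, where both atoms lie in $\Theta$, a measure comparable to
$$
du\,dm,\qquad dm=(1-w)^{\alpha-1}w\,dw\,d\theta\,dy\,\Pi(d\bar G). \tag{16}
$$

Restrict $m$ to the parameters that arise from admissible pairs in our set. For all $u\in[0,1]$, both atoms of $G_u$ then lie in $B_j$. By (9) and (15), $\ell(G_u)$ varies with $u$ by at most $CN/J\le C$. Using (14), the integral of $F^2e^\ell\,d\Pi$ over our set is at most
$$
C\int F(G_0)^2e^{\ell(G_0)}dm+C\iint_0^1\big(\partial_uF(G_u)\big)^2e^{\ell(G_u)}\,du\,dm.
$$

In the first term, $G_0$ does not depend on $y$. Integrating over $|y|\le2r$ and using (13) for one atom bounds this term by
$$Cr^d\int F^2e^\ell\sum_aw_a^2\,d\Pi\le Cr^d\int F^2e^\ell\,d\Pi.$$
In the second term,
$$\partial_uF=w(\partial_{w_a}-\partial_{w_{a'}})F-y\cdot(\nabla_{\theta_a}+\nabla_{\theta_{a'}})F.$$
Therefore the sum of $w_aw_{a'}(\partial_uF)^2$ over pairs with $w\le2/J$ is at most $CJ^{-2}|\nabla F|^2$. Using (16) in reverse bounds this term by $CJ^{-2}\int|\nabla F|^2e^\ell\,d\Pi$. This gives the stated cost.

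The first costs in Steps 1 and 2 sum to at most $\sum_N2e^{-cN}+C\delta^{d/2}$. Choose $N_0$ and then $\delta$ to make this at most $1/4$. The second costs have a bounded sum. From now on, constants may also depend on $\delta$.

#### Step 3. The outer set has cost $(Ce^{-cn},\,C)$

We add mass near one of the true atoms. If $D(G)\ge\delta$, concavity and (10) give
$$\ell'(G)(G_\star-G)\ge-\ell(G)\ge cn.$$
So $\ell'(G)(\delta_{z_j}-G)\ge cn$ for some $j$. By (8), this remains true, with a smaller constant $c_1$, when $z_j$ is replaced by any point of a small fixed ball $B'_j$ about it. We treat each $j$ separately.

Write $G=sG_1+(1-s)G_2$, where $G_1$ and $G_2$ are the normalized restrictions to $B'_j$ and its complement. Under $\Pi$, the variable $s$ is $\mathrm{Beta}(\alpha_1,\alpha_2)$ with fixed positive parameters, independent of $(G_1,G_2)$. Condition on $(G_1,G_2)$. The posterior density of $s$ is
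$$q(s)\propto s^{\alpha_1-1}(1-s)^{\alpha_2-1}e^{\ell(s)}.$$

Our set lies in $\{(1-s)\ell'(s)\ge c_1n\}$. By concavity, this is empty or an interval $[0,s_0]$. By (8), $|\ell'|+|\ell''|\le Cn$. So for a fixed $\eta>0$ we have $s_0\le1-3\eta$, and $\ell'\ge c_1n/2$ on $[0,s_0+2\eta]$. Consequently,
$$
\int_0^tq\le Ct\,q(t)\quad(t\le s_0+2\eta),\qquad
\int_0^{s_0}q\le Ce^{-cn}q(t)\quad(s_0+\eta\le t\le s_0+2\eta).
$$

For $s\le s_0$,
$$
F(s)^2\le\frac2\eta\int_{s_0+\eta}^{s_0+2\eta}F(t)^2dt+2\int_s^{s_0+2\eta}F'(t)^2dt.
$$
The squared speed at $t$ is $1/(t(1-t))$, so $tF'(t)^2\le C|\nabla F|^2$ on this range. Integrating against $q(s)\,ds$ over $[0,s_0]$ gives the stated cost.

Combining Steps 1–3, for large $n$,
$$
\mathcal G^c\text{ has cost }(1/2,\,C). \tag{17}
$$

#### Step 4. A local Poincaré inequality

Write $G=\sum_{j\le k}W_j\delta_{\theta_j}+\xi$, with $\xi$ a positive measure. Put
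$$y_j^0=G(A_j)-v_j,\qquad y_j^1=\int_{A_j}(\theta-z_j)\,dG.$$
Let $y$ collect these coordinates, omitting $y_k^0=-\sum_{j<k}y_j^0$. Then
$$
W_j=v_j+y_j^0-\xi(A_j),\qquad
\theta_j=z_j+\frac1{W_j}\Big(y_j^1-\int_{A_j}(\theta-z_j)\,d\xi\Big). \tag{18}
$$

Partition $\Theta$ into $m=\lfloor\alpha\rfloor+1$ sets of equal $H$-mass, and put $\alpha_0=\alpha/m<1$. Let $\xi_1,\dots,\xi_m$ be the restrictions of $\xi$ to these sets. Consider the product set
$$
\mathcal P=\{|y|_\infty\le C_1n^{-1/2}\}\times\prod_{l\le m}\{\xi_l(\Theta)\le\varepsilon,\ \xi_l(\varrho)\le C_1n^{-1/2}\}.
$$
By (6), its image under (18) contains $\mathcal G$ if $C_1$ is large.

We may assume $m\varepsilon\le\min_jv_j/4$. On $\mathcal P$ we then have $W_j\ge v_j/2$ and $|\theta_j-z_j|\le Cn^{-1/4}$. So $\theta_j$ is the heaviest atom in $B_j$, and the parametrization is injective. Also $nD^2\le C$ by (6), so $|\ell|\le C$ by (10). For fixed $\xi$, the Jacobian of (18) is $\prod_jW_j^{-d}\asymp1$.

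Write $\xi_l=s_l\bar G_l$ with $\bar G_l$ a probability measure. By (13) and the Dirichlet law of the masses of a finite partition, $\mu$ conditioned on $\mathcal P$ is comparable, within constant factors, to the normalized restriction to $\mathcal P$ of
$$
dy\,\prod_{l\le m}s_l^{\alpha_0-1}ds_l\,\Pi_l(d\bar G_l).
$$
Here $\Pi_l$ is the Dirichlet process law on the $l$th set. This is a product measure. Since variance tensorizes, it suffices to treat each factor.

Changing a coordinate of $y$ at unit rate has bounded speed. So the Poincaré inequality on a cube handles $y$.

For $\xi_l$, fix $\bar G_l$ and the other factors. Then $s=s_l$ ranges over an interval $(0,s_1]$ with $s_1\le1$, and changing $s$ has squared speed at most $C/s$. The limit $F(0)$ does not depend on $\bar G_l$. Because $\alpha_0<1$,
$$
(F(s)-F(0))^2\le\int_0^1t^{-\alpha_0}dt\int_0^{s_1}t^{\alpha_0}F'(t)^2dt
\le C\int_0^{s_1}|\nabla F|^2\,t^{\alpha_0-1}dt.
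$$
Integrating against $s^{\alpha_0-1}ds\,\Pi_l(d\bar G_l)$ gives the Poincaré inequality for this factor.

Hence there is a number $c_F$ with
$$\int_{\mathcal G}(F-c_F)^2d\mu\le C\int|\nabla F|^2d\mu.$$
Apply (17) to $F-c_F$, which corresponds to $f-c_F$. Adding the two inequalities proves (12).

### 4.4 The lower bound

The slow mode is the splitting of one true component into two large clusters. Let $\mathcal H_t$ be the event that $G$ has at least $k+1$ atoms of weight at least $t$, and put $t_0=\min_jv_j/6$. We first prove
$$
\mu(\mathcal H_{t_0})\ge cn^{-d/4},\qquad \mu(\mathcal H_t)\le C_tn^{-d/4}\quad\text{for each fixed }t>0. \tag{19}
$$

Taking $F=1$ in (17) gives $\mu(\mathcal G)\ge1/2$. For a measure in $\mathcal G$, split its heavy atom near $z_1$ as in Step 2, with $u\in[1/3,2/3]$ and $|y|\le n^{-1/4}$. The result lies in $\mathcal H_{t_0}$. By (9) and (15), $\ell$ changes by $O(1)$. Since $\sum_{a\ne a'}w_aw_{a'}\le1$, formulas (16) and (13) give
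$$\mu(\mathcal H_{t_0})\ge cn^{-d/4}\int_{\mathcal G}W_1^2\,d\mu\ge cn^{-d/4}.$$

For the second bound, put $\mathcal Z=\int e^\ell d\Pi$. Steps 1–3 use only concavity, $\ell(G_\star)=0$ and (8)–(10). They therefore apply with $F=1$ and with $\kappa\ell$ in place of $\ell$, for any fixed $\kappa>0$. Thus
$$\int e^{\kappa\ell}d\Pi\le2\int_{nD^2\le C_\kappa}e^{\kappa\ell}d\Pi\le C'_\kappa\mathcal Z.$$
Use the lower bound in (10) and rename $\kappa$. For every $\kappa>0$ and $N\ge1$ we obtain
$$
\Pi(nD^2\le N)\le C_\kappa e^{\kappa N}\mathcal Z. \tag{20}
$$

If $G\in\mathcal H_t$ and $nD^2\le N$, then by (6) two of its heavy atoms are within $C_t(N/n)^{1/4}$ of each other. Merging them and using (13), (15) and (16) gives
$$
\Pi(\mathcal H_t,\ nD^2\le N)\le C_t(N/n)^{d/4}\,\Pi(nD^2\le C_tN).
$$
Sum over dyadic shells, using $e^\ell\le Ce^{-cnD^2}$ and (20) with $\kappa$ small. This proves (19).

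Now let $Y$ be the size of the $(k+1)$th largest block, or zero if there is none. One step changes $Y$ by at most one. Given $G$, the number of observations choosing atom $a$ is a sum of independent Bernoulli variables. By (7), its mean lies between $c_0nw_a$ and $C_0nw_a$.

Put $\tau=c_0t_0/4$ and $t=\tau/(2eC_0)$. On $\mathcal H_{t_0}$, Chernoff's bound gives $\Pr(Y\ge2\tau n\mid G)\ge1/2$. Outside $\mathcal H_t$, it gives
$$
\Pr(Y>\tau n\mid G)\le\sum_{w_a<t}(eC_0w_a/\tau)^{\tau n}\le t^{-1}2^{-\tau n}.
$$
By (19), $\pi(Y\ge2\tau n)\ge cn^{-d/4}$ and $\pi(Y>\tau n)\le Cn^{-d/4}$. For $f=(Y-\tau n)_+$, it follows that
$$
\mathcal E(f)\le\pi(Y>\tau n)\le Cn^{-d/4},
$$
$$
\operatorname{Var}_\pi f\ge\tau^2n^2\,\pi(Y\le\tau n)\,\pi(Y\ge2\tau n)\ge cn^{2-d/4}.
$$
Hence $t_{\rm rel}\ge cn^2$.

Finally, every partition has prior probability at least $e^{-Cn\log n}$. The likelihoods of any two partitions have ratio at most $\prod_iU(x_i)\le e^{Cn}$. Thus $\log(1/\pi_{\min})\le Cn\log n$, and (1) gives the bounds on $t_{\rm mix}$. ∎

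## 5. Proof of Theorem C

We construct data with two equally good $k$-component explanations, so that passing between them requires $2k$ large clusters.

Take a cycle with vertices $v\in\mathbb Z_{2k}$ and edges $e_v=\{v,v+1\}$. Let $\alpha=1$, and let $H$ be uniform on $\mathbb Z_{2k}\times[0,1]^d$. Put
$$g(x\mid v,u)=\tfrac12e^{-|u|^2}1\{x\in e_v\},$$
with the remaining probability on a symbol that is not observed. Observe each vertex $N$ times, with $N$ even, so that $n=2kN$.

Put $\lambda=1/(2k)$ and $I(m)=\int_{[0,1]^d}e^{-m|u|^2}du\asymp m^{-d/2}$. The arithmetic–geometric mean inequality gives $\widehat L\le(2k)^{-n}$. Equal weights on a perfect matching give $Z_k\ge(2k)^{-n}(\lambda I(2N))^k$. So $\widehat L/Z_k\le Cn^{kd/2}$.

Define $A_\lambda$ by
$$\sum_mA_\lambda(m)z^m=\exp\Big(\lambda\sum_{j\ge1}I(j)z^j/j\Big).$$
For each fixed $\lambda>0$ we have $A_\lambda(m)\asymp(m+1)^{-1-d/2}$. The linear term of the exponential gives the lower bound. For the upper bound, some part of an $l$-fold convolution has size at least $m/l$, so that convolution is at most $C^l\,l\,(m/l)^{-1-d/2}$.

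Let $a_v$ be the number of observations at $v$ that use $e_v$. Put $\bar a_v=N-a_{v+1}$ and $m_v=a_v+\bar a_v$. Summing over allocations and partitions shows that $(a_v)$ has unnormalized posterior weight
$$
\prod_v2^{-m_v}\binom{m_v}{a_v}A_\lambda(m_v). \tag{21}
$$

Let $V_v$ be the set of observations at $v$, and define a function of the partition by
$$Y=\sum_{\text{blocks }B}\min(|B\cap V_0|,|B\cap V_1|).$$
One step changes $Y$ by at most one. The two perfect matchings give two $k$-block partitions, one with $Y=0$ and one with $Y=N$. In the normalization (21), each has weight of order $n^{-k(d+3)/2}$.

We bound the weight of $\{Y=N/2\}$. Put $\delta=1/(8k)$. By Hoeffding's inequality, the terms of (21) with some $|a_v-\bar a_v|>\delta N$ have exponentially small total weight.

The same holds for $\{\Delta>\delta N\}$, where
$$\Delta=\sum_B\big||B\cap V_0|-|B\cap V_1|\big|$$
and the sum is over the $K$ blocks using $e_0$. Indeed, given their sizes and $(a_v)$, their compositions are those of fair coin flips conditioned on $a_0$ heads. The factor $2^{-m_0}\binom{m_0}{a_0}$ removes this conditioning. A union bound over the $2^K$ signs and Hoeffding's inequality then give the bound $2^Ke^{-\delta^2N/4}$. Finally,
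$$\mathbb E(2^K\mid(a_v))=A_{2\lambda}(m_0)/A_\lambda(m_0)\le C.$$

On the rest of $\{Y=N/2\}$, the identity $Y=(m_0-\Delta)/2$ gives $|a_0-N/2|\le\delta N$. Going around the cycle gives $|a_v-N/2|\le N/4$ for every $v$. Hence every $m_v\ge N/2$, and
$$\prod_vA_\lambda(m_v)\le Cn^{-k(d+2)}.$$
Bound the binomial factor for $v=2k-1$ by $Cn^{-1/2}$. Sum successively over $a_{2k-1},\dots,a_1$, using $\sum_{j\ge0}2^{-(a+j)}\binom{a+j}a=2$, and then sum over $a_0$. The weight of $\{Y=N/2\}$ is therefore at most $Cn^{1/2-k(d+2)}$.

For $f=1\{Y\le N/2\}$ we have $\mathcal E(f)\le\pi(Y=N/2)$ and $\operatorname{Var}_\pi f\ge\frac12\min\{\pi(Y=0),\pi(Y=N)\}$. Therefore
$$
t_{\rm rel}\ge c\,\frac{n^{-k(d+3)/2}}{n^{1/2-k(d+2)}}=c\,n^{(k(d+1)-1)/2}.\qquad∎
$$

## 6. What remains open

Theorem B determines the order of the relaxation time, but places the worst-start mixing time only between $n^2$ and $n^3\log n$. It also assumes a compact parameter space. For subgaussian data from a general mixing distribution, our bound is quasi-polynomial, and I do not know whether it can be made polynomial. Unbounded kernels, such as Gaussians with unrestricted variances, are not covered.
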